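\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\wand}{\mathbin{-\!\!*}}
\newcommand{\tri}{\triangleright}
\newcommand{\mand}{\mathrel{\&}}
\newcommand{\lsg}{\ensuremath{\mathrm{LS_G}}}
\newcommand{\Fr}{\mathcal{F}}

\title{A Short Completeness Proof for the Labelled Sequent Calculi\\
of Abstract Separation Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abstract separation logics describe resources by a ternary composition
relation, subject to axioms that vary with the application. H\'ou, Clouston,
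Gor\'e and Tiu turned every axiom of a certain form into a rule of a labelled
sequent calculus, and proved that all the resulting calculi are complete
without cut. Their proof uses a fair scheduler, an indexed supply of labels,
the admissibility of weakening, and Hintikka sequents defined by fifteen
conditions.

We prove the theorem in two short lemmas that use none of these. As in the
Rasiowa--Sikorski argument from forcing, each rule instance is examined only
once: it is applied if it applies to \emph{any} unprovable extension of the
current sequent. A quotient of the resulting set is a counter-model. The only
fact about derivations that we need is that a rule with provable premises has a
provable conclusion. The proof also covers arbitrary sequents and infinite
sets of axioms.
\end{abstract}

\section{Introduction}

Separation logic~\cite{Reynolds} is used to verify programs that change
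memory. Its assertions combine the classical connectives with three
connectives from the logic of Bunched Implications~\cite{OHearnPym}: the
formula $A*B$ describes a resource that splits into two parts, $\top^*$
describes the empty resource, and $A\wand B$ describes the effect of extending
a resource. Propositional abstract separation logic (PASL) interprets these
connectives in an arbitrary separation algebra~\cite{Calcagno}. Applications
call for further properties of the algebra, such as disjointness or
splittability~\cite{Dockins}, and so give rise to a family of logics.

H\'ou, Clouston, Gor\'e and Tiu~\cite{HCGT} treat this family uniformly. They
define a class of first-order \emph{frame axioms}, and a labelled sequent
calculus \lsg{} that has one structural rule for each chosen axiom. Their main
theorem states that, for every finite set of frame axioms, each formula valid
in all frames satisfying those axioms has a cut-free derivation. The theorem
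cannot be obtained by simulating a Hilbert system for Boolean BI, since some
of the axioms are not definable in that logic~\cite{BV}. It is proved by
enlarging an unprovable sequent until a counter-model can be read from it.

The obstacle in such a construction is that a rule which does not apply now
may apply later. There are two usual remedies. A \emph{fair strategy}, as
in~\cite{HCGT}, keeps returning to the rule. A \emph{Lindenbaum construction}
considers each formula once, but then needs a notion of consistency that
extends to infinite sets and is inherited by subsets. For a sequent calculus
this is normally supplied by the admissibility of weakening.

We avoid both by looking ahead. When the turn of a rule instance comes, we ask
whether it applies to some unprovable extension of the current sequent. If it
does, we move to that extension and apply it. If it does not, we may forget
it, because all later sequents are unprovable extensions of the current one.
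This device is classical in forcing~\cite{RS,BR}. Our contribution is to
observe that it replaces all the machinery of the completeness proof for
\lsg{} apart from the quotient model, which we retain. In detail:
\begin{itemize}
\item There is no scheduler, fairness condition, or search tree.
\item Labels are not indexed or reserved. Any fresh label will do.
\item No rule is shown to be admissible or invertible, and provability is
  never extended to infinite sequents.
\item There is no list of Hintikka conditions to establish. One argument,
  which does not distinguish between the rules, gives closure under all of
  them.
\end{itemize}

Section~\ref{sec:calc} recalls the logics and their calculi.
Section~\ref{sec:model} contains the whole completeness proof, which relies on
no outside result. Section~\ref{sec:ext} applies it to extensions of PASL, and
Section~\ref{sec:related} compares it with earlier proofs.

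\section{Labelled sequent calculi for PASL and its neighbours}
\label{sec:calc}

This section restates the definitions of~\cite{HCGT} in a compact notation.

\subsection{Propositional abstract separation logic}

Formulae are built from propositional variables $p$ by the grammar
\[
A ::= p \mid \top \mid \bot \mid \top^* \mid A\land A \mid A\to A
      \mid A*A \mid A\wand A .
\]
The connectives $\lnot$ and $\lor$ are derived as usual.

\begin{definition}
A \emph{frame} is a triple $(H,R,\epsilon)$ with $R\subseteq H^3$ and
$\epsilon\in H$. A \emph{model} adds a valuation $\nu$, which assigns a subset
of $H$ to each propositional variable. The relation $h\Vdash A$ treats
$\top,\bot,\land,\to$ classically at each world $h$, and satisfies%
\footnote{Table~1 of~\cite{HCGT} writes $R(h,h_1,h_2)$ in the clause for
$\wand$. The rules and the completeness proof of that paper use the order
given here. The two agree when $R$ is commutative, and in general the rules
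are sound only for the order given here.}
\[
\begin{array}{lcl}
h\Vdash p &\text{iff}& h\in\nu(p),\\
h\Vdash \top^* &\text{iff}& h=\epsilon,\\
h\Vdash A*B &\text{iff}& h_1\Vdash A \text{ and } h_2\Vdash B
   \text{ for some } h_1,h_2 \text{ with } R(h_1,h_2,h),\\
h\Vdash A\wand B &\text{iff}& h_1\nVdash A \text{ or } h_2\Vdash B
   \text{ for all } h_1,h_2 \text{ with } R(h_1,h,h_2).
\end{array}
\]
A formula is \emph{valid} in a class of frames if it is true at every world of
every model on those frames.
\end{definition}

PASL is the logic of the frames in which $R$ is the graph of a partial,
cancellative, commutative monoid operation with unit $\epsilon$.

\subsection{The labelled sequent calculus \lsg}

A \emph{label} is either the constant $\epsilon$ or one of infinitely many
label variables. We take the label variables and the propositional variables
to be countable. This loses nothing, as a sequent mentions only finitely many
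of each. A \emph{relational atom} is an equality $a=b$, an inequality
$a\neq b$, or a ternary atom $(a,b\tri c)$, where $a,b,c$ are labels.

A \emph{sequent} $\mathcal G;\Gamma\vdash\Delta$ consists of a finite set
$\mathcal G$ of relational atoms and finite sets $\Gamma,\Delta$ of labelled
formulae $a:A$. We write it as a single finite set of \emph{items}: the atoms
of $\mathcal G$, an item $+a:A$ for each member of $\Gamma$, and an item
$-a:A$ for each member of $\Delta$. For any set $X$ of items, $=_X$ is the
least equivalence relation on labels that contains the equalities in $X$. For
a sequent, $a=_Xb$ is the judgment $E(\mathcal G)\vdash a=b$ of~\cite{HCGT}.

\begin{definition}[Falsifiability]
An \emph{extended model} is a model together with a map $\rho$ from labels to
worlds such that $\rho(\epsilon)=\epsilon$. A relational atom \emph{holds} if
it is true under $\rho$, with $\tri$ read as $R$. The item $+a:A$ holds if
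$\rho(a)\Vdash A$, and $-a:A$ holds if $\rho(a)\nVdash A$. A set of items, and
in particular a sequent, is \emph{falsified} if all its items hold.
\end{definition}

\begin{definition}[Frame axiom]
A \emph{frame axiom} is a first-order sentence
\begin{equation}\label{eq:ax}
\forall\bar x.\,\bigl(s_1=t_1\mand\cdots\mand s_j=t_j\mand
   S_1\mand\cdots\mand S_k
   \;\Rightarrow\;\exists\bar y.\,(T_1\mand\cdots\mand T_l)\bigr),
\end{equation}
with $j,k,l\geq0$, whose terms are variables or $\epsilon$. Each $T_i$ is a
relational atom, and each $S_i$ is a ternary atom or an inequality. No variable
occurs twice in $S_1,\dots,S_k$, and $\epsilon$ does not occur in a ternary
$S_i$.
\end{definition}

\begin{example}\label{ex:pasl}
The PASL frames are those satisfying the universal closures of the following.
\[
\begin{array}{ll}
\text{identity} & y=\epsilon\mand(x,y\tri z)\Rightarrow x=z
   \qquad\text{and}\qquad x=y\Rightarrow(x,\epsilon\tri y)\\
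\text{commutativity} & (x,y\tri z)\Rightarrow(y,x\tri z)\\
\text{associativity} & y=y'\mand(u,y\tri x)\mand(v,w\tri y')
   \Rightarrow\exists z.\,(z,w\tri x)\mand(u,v\tri z)\\
\text{cancellativity} & x=x'\mand z=z'\mand(x,y\tri z)\mand(x',w\tri z')
   \Rightarrow y=w\\
\text{partial-determinism} & w=w'\mand x=x'\mand(w,x\tri y)\mand(w',x'\tri z)
   \Rightarrow y=z
\end{array}
\]
\end{example}

Fix any set $\Fr$ of frame axioms, and call a frame that satisfies them an
\emph{$\Fr$-frame}. Figure~\ref{fig:rules} lists the rules of $\lsg(\Fr)$,
read from conclusion to premises.

\begin{figure}[t]
\centering
\begin{tabular}{llll}
\toprule
Rule & Required items & Required equalities & Outcomes\\
\midrule
$id$       & $+b:p,\ -a:p$ & $b=a$ & none\\
$\bot L$   & $+a:\bot$     &       & none\\
$\top R$   & $-a:\top$     &       & none\\
$\top^*R$  & $-a:\top^*$   & $a=\epsilon$ & none\\
$NEq$      & $a\neq b$     & $a=b$ & none\\
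\midrule
$\top^*L$  & $+a:\top^*$   && $\{a=\epsilon\}$\\
$\land L$  & $+a:A\land B$ && $\{+a:A,\ +a:B\}$\\
$\land R$  & $-a:A\land B$ && $\{-a:A\}$ or $\{-a:B\}$\\
${\to}L$   & $+a:A\to B$   && $\{-a:A\}$ or $\{+a:B\}$\\
${\to}R$   & $-a:A\to B$   && $\{+a:A,\ -a:B\}$\\
${*}L$     & $+a:A*B$      && $\{(y_1,y_2\tri a),\ +y_1:A,\ +y_2:B\}$\\
${\wand}R$ & $-a:A\wand B$ && $\{(y_1,a\tri y_2),\ +y_1:A,\ -y_2:B\}$\\
\midrule
${*}R$     & $-a:A*B,\ (b,c\tri a')$      & $a=a'$ & $\{-b:A\}$ or $\{-c:B\}$\\
${\wand}L$ & $+a:A\wand B,\ (b,a'\tri c)$ & $a=a'$ & $\{-b:A\}$ or $\{+c:B\}$\\
\midrule
$EM$       &&& $\{a=b\}$ or $\{a\neq b\}$\\
axiom \eqref{eq:ax} & $S_1\theta,\dots,S_k\theta$
   & $s_i\theta=t_i\theta$ for all $i$ & $\{T_1\theta,\dots,T_l\theta\}$\\
\bottomrule
\end{tabular}
\caption{The cut-free rules of $\lsg(\Fr)$. There is one copy of the last row
for each axiom in $\Fr$, and $\theta$ substitutes labels for $\bar x$. The
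symbols $y_1,y_2$ and $\bar y$ are placeholders for fresh labels.}
\label{fig:rules}
\end{figure}

An \emph{instance} $r$ of a rule fixes its formulae and labels, but leaves the
placeholders open. There are countably many instances, since each is a finite
expression. An instance \emph{applies} to a set $X$ of items if its required
items belong to $X$ and its required equalities hold for $=_X$. If $r$ has
outcomes $Q_1,\dots,Q_n$ and applies to a sequent $X$, we may infer
\[
\frac{X\cup Q_1\quad\cdots\quad X\cup Q_n}{X}\;r
\]
with the placeholders filled by distinct label variables that occur neither in
$X$ nor in $r$. A sequent is \emph{provable} if it has a finite derivation by
these inferences. The rule $cut$, which has no requirements and has outcomes
$\{-a:A\}$ and $\{+a:A\}$, is not allowed unless we say so.

Some rules are displayed in~\cite{HCGT} without the principal formula in the
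premise. For example, $\land L$ infers
$\mathcal G;\Gamma;a:A\land B\vdash\Delta$ from
$\mathcal G;\Gamma;a:A;a:B\vdash\Delta$. The semicolon there is set union, so
$\Gamma$ may itself contain $a:A\land B$, and our inference is this special
case. Each of our derivations is therefore a cut-free derivation in the sense
of~\cite{HCGT}, and completeness of our rules implies completeness of theirs.

\begin{theorem}[Soundness]\label{thm:sound}
A sequent derivable in $\lsg(\Fr)$, with or without $cut$, is not falsified in
any extended model on an $\Fr$-frame.
\end{theorem}

\begin{proof}
Suppose that the conclusion $X$ of an inference is falsified. Then $a=_Xb$
implies $\rho(a)=\rho(b)$, so the required items and equalities all hold. This
is impossible for the five rules without outcomes. For any other rule, some
outcome holds for suitable values of the placeholders, by the semantic clause
of the connective, by the frame axiom, or by excluded middle. Redefining
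$\rho$ on the fresh labels falsifies a premise, whether or not that premise
retains the principal formula. The claim follows by induction on derivations.
\end{proof}

\section{Counter-model construction for \lsg}
\label{sec:model}

We extend an unprovable sequent to a set that is closed under the rules, and
then take the quotient of that set by its equalities.

\begin{definition}[Saturated set]
A possibly infinite set $X$ of items is \emph{saturated} if, whenever an
instance applies to $X$, one of its outcomes is contained in $X$, with the
placeholders filled by some labels. In particular, no instance without
outcomes applies to $X$.
\end{definition}

\begin{lemma}\label{lem:sat}
Every unprovable sequent $X_0$ is contained in a saturated set.
\end{lemma}

\begin{proof}
List the instances as $r_0,r_1,\dots$, and define unprovable sequents
$X_0\subseteq X_1\subseteq\cdots$ as follows.
\begin{itemize}
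\item If $r_n$ applies to some unprovable sequent $Y\supseteq X_n$, choose
  such a $Y$ and apply $r_n$ to it. Fresh labels exist because $Y$ is finite.
  As $Y$ is unprovable, this inference has an unprovable premise. Let
  $X_{n+1}$ be that premise. It contains $Y$ and an outcome of $r_n$.
\item Otherwise let $X_{n+1}=X_n$.
\end{itemize}
Let $X=\bigcup_nX_n$, and suppose that $r_n$ applies to $X$. Its requirements
are met by finitely many items of $X$, so it applies to $X_m$ for some
$m\geq n$. But $X_m$ is an unprovable sequent containing $X_n$. Hence step $n$
was of the first kind, and $X_{n+1}\subseteq X$ contains an outcome of $r_n$.
\end{proof}

\begin{lemma}\label{lem:model}
Every saturated set $X$ is falsified in an extended model on a countable
$\Fr$-frame.
\end{lemma}

\begin{proof}
Write $[a]$ for the class of the label $a$ under $=_X$. Take these classes as
worlds, with unit $[\epsilon]$, and put
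\[
\rho(a)=[a],\qquad
R=\{([a],[b],[c])\mid(a,b\tri c)\in X\},\qquad
\nu(p)=\{[a]\mid(+a:p)\in X\}.
\]

\emph{Every item of $X$ holds.} Equalities and ternary atoms hold by
construction. An inequality in $X$ holds because $NEq$ would otherwise apply.
For the other items we use induction on the formula.
\begin{enumerate}
\item An item $+a:p$ holds by the definition of $\nu$. The items $+a:\top$ and
  $-a:\bot$ always hold.
\item The items $+a:\bot$ and $-a:\top$ are not in $X$, by $\bot L$ and
  $\top R$. If $-a:\top^*$ failed, then $a=_X\epsilon$, and $\top^*R$ would
  apply. If $-a:p$ failed, then $X$ would contain $+b:p$ for some $b=_Xa$, and
  $id$ would apply.
\item Suppose that the item is the one required by a rule in the second block
  of Figure~\ref{fig:rules}. That rule applies, so $X$ contains one of its
  outcomes. The members of this outcome are relational atoms or have smaller
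  formulae, so they hold. In each of the seven rows, every outcome implies the
  required item by the semantic clause of its connective.
\item For $-a:A*B$, take any triple of $R$ with third component $[a]$. It comes
  from an atom $(b,c\tri a')\in X$ with $a=_Xa'$. So ${*}R$ applies, and $X$
  contains $-b:A$ or $-c:B$. By induction, $[b]\nVdash A$ or $[c]\nVdash B$.
  Hence $[a]\nVdash A*B$.
\item For $+a:A\wand B$, take any triple of $R$ with second component $[a]$.
  It comes from an atom $(b,a'\tri c)\in X$ with $a=_Xa'$. So ${\wand}L$
  applies, and $X$ contains $-b:A$ or $+c:B$. By induction, $[b]\nVdash A$ or
  $[c]\Vdash B$. Hence $[a]\Vdash A\wand B$.
\end{enumerate}

\emph{The frame satisfies $\Fr$.} Take an axiom~\eqref{eq:ax} in $\Fr$, and
assign classes to $\bar x$ so that its antecedent is true. We choose a
representative $x\theta$ of the class assigned to each variable $x$. By the
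definition of $R$, each ternary $S_i$ is made true by an atom of $X$, and we
read the representatives of its three variables from that atom. These choices
do not conflict, since the ternary $S_i$ contain neither $\epsilon$ nor a
repeated variable. The other representatives are arbitrary.

Now $S_i\theta\in X$ for every ternary $S_i$, and $s_i\theta=_Xt_i\theta$ for
every $i$. If $S_i\theta$ is an inequality $a\neq b$, then $[a]\neq[b]$, so
$X$ does not contain $a=b$, and by $EM$ it contains $a\neq b$. The instance of
the axiom given by $\theta$ therefore applies to $X$. So $X$ contains
$T_1\theta,\dots,T_l\theta$ with some labels in place of $\bar y$. These atoms
hold by the first part of the proof, so the classes of those labels witness
the consequent.
\end{proof}

\begin{theorem}[Completeness]\label{thm:main}
Let $\Fr$ be any set of frame axioms. Every sequent with no cut-free
derivation in $\lsg(\Fr)$ is falsified in an extended model on a countable
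$\Fr$-frame. In particular, if $A$ is valid in all $\Fr$-frames, then
$\vdash w:A$ has a cut-free derivation for every label $w$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sat} the sequent is contained in a saturated set, and by
Lemma~\ref{lem:model} that set is falsified. If the sequent is $\{-w:A\}$,
then $A$ is false at $\rho(w)$.
\end{proof}

\begin{corollary}[Cut-elimination]
A sequent derivable in $\lsg(\Fr)$ with $cut$ is derivable without it.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{thm:sound} and~\ref{thm:main}.
\end{proof}

\begin{corollary}[Completeness for PASL]
A formula $A$ is valid in PASL iff, for a label variable $w$, the sequent
$\vdash w:A$ has a cut-free derivation in the calculus given by the axioms of
Example~\ref{ex:pasl}.
\end{corollary}

\section{Extensions of PASL}
\label{sec:ext}

The four properties proposed by Dockins et al.~\cite{Dockins} are written as
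frame axioms in~\cite{HCGT}:
\[
\begin{array}{ll}
\text{indivisible unit} & z=\epsilon\mand(x,y\tri z)\Rightarrow x=\epsilon\\
\text{disjointness} & x=y\mand(x,y\tri z)\Rightarrow x=\epsilon\\
\text{splittability} & z\neq\epsilon\Rightarrow
   \exists x,y.\,(x,y\tri z)\mand x\neq\epsilon\mand y\neq\epsilon\\
\text{cross-split} & z=z'\mand(x,y\tri z)\mand(u,v\tri z')\Rightarrow{}\\
 & \quad\exists p,q,s,t.\,(p,q\tri x)\mand(p,s\tri u)\mand
   (s,t\tri y)\mand(q,t\tri v).
\end{array}
\]
Theorem~\ref{thm:main} thus covers every combination of these with any of the
axioms of Example~\ref{ex:pasl}, including separation algebras without
cancellativity.

Since Lemma~\ref{lem:sat} does not inspect individual rules, the calculus is
easy to vary. If $\lnot$ and $\lor$ are taken as primitive, their usual rules
join case~3 of Lemma~\ref{lem:model}. If the consequent of an axiom is allowed
to be a disjunction, its rule has one outcome for each disjunct, and the
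proofs are unchanged. Rules can also be removed. The next fact is noted for
PASL with disjointness and its sublogics in~\cite[Section~6]{HCGT}.

\begin{proposition}
If no inequality occurs in $\Fr$, then every formula valid in all
$\Fr$-frames has a cut-free derivation that uses neither $EM$ nor $NEq$.
\end{proposition}

\begin{proof}
Delete $EM$ from the calculus, and read ``provable'' and ``saturated''
accordingly. The proof of Lemma~\ref{lem:sat} is unaffected, and that of
Lemma~\ref{lem:model} uses $EM$ only for inequalities in antecedents. So a
valid formula has a derivation without $EM$. No remaining rule adds an
inequality to its conclusion, so this derivation contains no inequality and
does not use $NEq$.
\end{proof}

\section{Related Work}
\label{sec:related}

The theorem and the calculi are due to H\'ou et al.~\cite{HCGT}. So are the
quotient model of Lemma~\ref{lem:model} and the use of non-repeating variables
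to choose representatives, while the induction on formulae goes back to
Hintikka~\cite{Hintikka}. Their construction of the limit sequent extends
Larchey-Wendling's proof for Boolean BI tableaux~\cite{LW}. It defines a fair
scheduler, builds a sequence of sequents by cases on the rules, bounds the
labels used at each stage, shows by weakening that no finite part of the limit
is provable, and checks the fifteen Hintikka conditions.
Lemma~\ref{lem:sat} replaces all of these steps.

Docherty and Pym~\cite{DP} give modular tableaux for separation theories with
coherent axioms, and also prove completeness with Hintikka sets and a fair
strategy. Docherty's thesis~\cite{Docherty} develops the connection with
coherent logic, in which all rules have a common shape much like that of
Figure~\ref{fig:rules}. The completeness of that logic is in turn proved by
exhaustive forward reasoning~\cite{BC}. Negri~\cite{Negri} proves completeness
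of labelled calculi with geometric rules from an infinite branch of a
systematic search tree, and Blanchette et al.~\cite{BPT} give an abstract
version of the search-tree method for fair enumerations of persistent rules.
Fair search or infinite repetition is still used in recent completeness proofs
for labelled calculi~\cite{CC,SWZ}. The proof in~\cite{SWZ} also uses set
contexts to retain principal formulae, as we do.

The synthetic method of Smullyan and Fitting~\cite{Smullyan,Fitting}, recently
generalised by From and Schlichtkrull~\cite{FS}, needs no fairness. It closes
a consistency property under subsets, adjusts it for renaming of parameters,
extends it to one of finite character, and shows that a maximal witnessed set
is a Hintikka set. Our quantification over unprovable supersets plays the part
of the first step. The others are unnecessary, because we only ever ask
whether a finite sequent is provable, and never need maximality.

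The closest precedents for Lemma~\ref{lem:sat} are the Rasiowa--Sikorski
lemma~\cite{RS}, Robinson's finite forcing~\cite{BR}, and the proof of the
model existence theorem in~\cite{Keisler}. In the language of forcing, the
conditions are the unprovable sequents, and our chain meets, for each
instance, the dense set of conditions that either contain one of its outcomes
or have no extension to which it applies. We claim no novelty for that
argument itself, only for its use to shorten the proof of
Theorem~\ref{thm:main}.

Finally, our construction is not effective, since it asks whether sequents are
provable. The same is true of the construction in~\cite{HCGT}. It gives a
semi-decision procedure for finite $\Fr$ by enumeration of derivations, but
the completeness of a particular search strategy remains a separate question.

\end{document}
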